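\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ab}{\bar\alpha}
\begin{document}

\begin{center}
{\Large\bf Power Corrections to Fragmentation Functions\\[2mm]
at Small $x$ in $e^+e^-$ Annihilation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the small-$x$ behaviour of power corrections to longitudinal and transverse fragmentation without assuming ultraviolet dominance. The inputs are soft-gluon factorization and the light-cone expansion. For soft hadrons, the longitudinal cross section follows from the total spectrum through a parameter-free relation, valid to all orders in $\Lambda/(xQ)$ and in the hadron mass. We obtain it at leading order for any $N_c$, and at next-to-leading order in the planar limit. In this limit we also resum the small-$x$ logarithms in every term of the power expansion, to next-to-leading accuracy. The $1/Q^2$ correction is proportional to the leading-twist spectrum divided by $(xQ)^2$. It outgrows the renormalon estimate faster than any power of $\ln Q$. Its dynamical part contains one unknown constant, and decreases relative to the calculable hadron-mass part as $(\ln Q)^{-23/(30b)}$, where $b=11/6-n_f/(3N_c)$.
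\end{abstract}

\section{Introduction}

The distribution of a hadron $H$ in $e^+e^-\to\gamma^*,Z^0\to H+X$ is described by two functions, if we drop the forward-backward asymmetric term \cite{NW}:
\begin{equation}
\frac1{\sigma_0}\frac{d^2\sigma}{dx\,d\cos\theta}
=\frac38(1+\cos^2\theta)\,F_T(x,Q)+\frac34\sin^2\theta\,F_L(x,Q).
\end{equation}
Here $Q$ is the centre-of-mass energy, $\sigma_0$ the Born cross section, and $x=2E/Q$ for a hadron of energy $E$, momentum $p$ and mass $m$. We write $F=F_L+F_T$ and neglect quark masses in the hard process. At fixed $x$, the light-cone expansion \cite{BB} gives the leading-twist cross section and corrections in powers of $1/Q^2$.

The $x$ dependence of these corrections was modelled by Beneke, Braun and Magnea \cite{BBM} and by Dasgupta and Webber \cite{DW}, who took it from infrared renormalons. Ref.~\cite{BBM} showed that the expansion parameter at small $x$ is $\Lambda^2/(xQ)^2$, and proposed for the dominant term
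\begin{equation}\label{uv}
\delta F_P=c_{g,P}\,\frac{1\,{\rm GeV}^2}{Q^2}\int_x^1\frac{dt}{t}\,\frac{1-t}{t^3}\,D_g(x/t,Q),\qquad P=L,\;L+T,
\end{equation}
with $D_g$ the gluon fragmentation function. Three problems were left open. The ratio of the two constants was ambiguous, since fermion loops gave $c_{g,L}\simeq c_{g,L+T}$ and a massive gluon gave $c_{g,L}\gg c_{g,L+T}$. The expansion fails for $xQ\sim\Lambda$. Finally, multiple gluon emission, which controls the spectrum at small $x$, could not be included.

Much has since been learned about multiple emission. At leading twist, the modified leading-logarithmic approximation (MLLA) \cite{MLLA} has been extended to higher accuracy \cite{Vogt} and related to the time-like BFKL equation \cite{MM,NR}. Chang, Chen, Simmons-Duffin and Zhu \cite{CCSZ} formulated it as the mixing of DGLAP and BFKL detectors at the moment $N=1$. This mixing and the BFKL anomalous dimension are now known at two loops \cite{Wang,two}. The $1/Q$ corrections to event shapes, which belong to $N=2$, also have a known anomalous dimension \cite{lin}. The $1/Q^2$ corrections at fixed $x$ belong to $N=3$, and we know of no resummation for them. The closest results concern deep-inelastic scattering, where the twist-four part of the leading-order BFKL amplitude was extracted in Refs.~\cite{Bartels,MS}.

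In this paper we address all three problems. Sect.~2 states our assumptions. In Sect.~3 we express $F_L$ through $F$ for soft hadrons, including the region $xQ\sim\Lambda$. In Sect.~4 we derive and solve an evolution equation for each power correction. Sect.~5 gives the parametrization that replaces (\ref{uv}).

Several of our tools are borrowed. Boost invariance of soft hadron production underlies the tube model and its operator version \cite{tube}. Legendre functions were used for the time-like BFKL equation in Ref.~\cite{MM}. The decomposition into Lorentz harmonics goes back to Nachtmann \cite{Nacht} and has been applied to detectors in Refs.~\cite{CCSZ,HSZ}. The use of collinear behaviour to constrain higher-order BFKL poles is familiar at leading twist \cite{Salam}. To our knowledge the results (\ref{nlo}), (\ref{pde}), (\ref{ratio}) and (\ref{par}) are new.

\section{Method and assumptions}

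\subsection{Factorization}

We define $\ab=N_c\alpha_s/\pi$, so that $d\ab/d\ln Q=-b\ab^2+\ldots$ with $b=11/6-n_f/(3N_c)$. The planar limit means $N_c\to\infty$ at fixed $n_f/N_c$. We rely on two factorization properties. Both are standard, but neither has a non-perturbative proof.

{\bf (A) Soft factorization} \cite{CH,BNRS}. Up to corrections of relative order $E/Q$, a hadron with $E\ll Q$ is produced by Wilson lines along the directions $n_i$ of the energetic partons. The weights of the parton configurations are perturbative. We use a Lorentz-invariant scheme, in which a gluon is energetic if its transverse momentum relative to the emitting pair exceeds $\mu$.

{\bf (B) Light-cone expansion} \cite{BB}. At fixed $x$, the functions $F_{L,T}$ have an expansion in even powers of $1/Q$, with single-logarithmic evolution. That is, if the matrix elements are normalized at $\mu$, the coefficient of each power contains at most $n$ factors of $\ln(Q/\mu)$ at order $\alpha_s^n(\mu)$. Our results for the $1/Q^2$ correction use (B) only up to that power.

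The matrix element of two Wilson lines is Lorentz invariant and unchanged by rescaling $n_i$ or $n_j$. It is therefore a function $f(u,\mu)$ of the single variable
\begin{equation}\label{u}
u_{ij}=\frac{k_t^2}{m^2}=\frac{2(v\cdot n_i)(v\cdot n_j)}{n_i\cdot n_j}-1,
\end{equation}
where $v$ is the four-velocity of the hadron. In the planar limit colour traces factorize, and (A) becomes
\begin{equation}\label{fact}
E\frac{d\sigma}{d^3p}=\sum_n\int d\sigma_n(\mu)\sum_{(ij)}f(u_{ij},\mu).
\end{equation}
The last sum runs over colour-adjacent pairs among the $n$ partons. We make no model for $f$, which contains all of hadronization.

\subsection{Lorentz harmonics}

The function $f$ is bounded and falls as $1/u$ times logarithms. It therefore has a Mehler--Fock representation along the imaginary $N$ axis,
\begin{equation}
f(u,\mu)=\int dN\,\tilde f(N,\mu)\,P(u),\qquad
P(u)={}_2F_1\Big(\frac{1+N}2,\frac{1-N}2;1;-u\Big),
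\end{equation}
with $\tilde f$ even in $N$. With $w=1+u$ and $\kappa=(N^2-1)/4$, the Legendre equation for $P$ reads
\begin{equation}\label{leg}
uwP''+(1+2u)P'=\kappa P .
\end{equation}
The left side is one quarter of the Laplacian on the hyperboloid $v^2=1$. Thus $P(u_{ij})$ is an eigenfunction of this Laplacian with eigenvalue $N^2-1$, for every pair of directions.

Put $E=m\cosh\rho$. The regular isotropic eigenfunction is $\sinh(N\rho)/\sinh\rho$, and phase space supplies a factor $\sinh\rho$. Setting $\mu=Q$ in (\ref{fact}), we obtain
\begin{equation}\label{phi}
\frac FQ=\int dN\,\varphi(N,Q)\sinh N\rho,\qquad
\varphi\propto\frac1N\,\big[1+\ab\,c(N)+\ldots\big]\,\tilde f(N,Q).
\end{equation}
Here and below $\ab=\ab(Q)$. Since $\varphi$ is odd, $\sinh N\rho$ may be replaced by $-e^{-N\rho}$. The power expansion arises when the contour is closed to the right.

\section{Longitudinal fragmentation of soft hadrons}

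\subsection{Leading order}

For $\mu=Q$ the $q\bar q$ configuration dominates, up to corrections of order $\alpha_s(Q)$ at fixed $E$. This holds for any $N_c$. Let $t$ be the cosine of the angle between the hadron and the quark. A photon polarized along the hadron direction contributes the fraction $(1-t^2)/2$ of the rate. With a common normalization, and regarding $f$ as a function of $k_t^2=p^2(1-t^2)$, we have
\begin{equation}
F=p\int_0^1dt\,f,\qquad F-2F_L=p\int_0^1dt\,t^2f .
\end{equation}
Change variables from $t$ to $k_t$ and interchange the order of integration. This gives
\[
\int_0^p dp'\,p'F(p')=\int_0^p dk_t\,k_t\,f\,\sqrt{p^2-k_t^2}=p^2\,(F-2F_L).
\]
The unknown function drops out, and
\begin{equation}\label{lo}
F_T(E)-F_L(E)=\frac1{p^2}\int_m^E dE'\,E'\,F(E') .
\end{equation}
The difference $F_T-F_L$ is thus fixed by the energy carried by all softer hadrons of the same species. An equivalent form is
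\begin{equation}\label{A}
F-3F_L={\cal A}[F],\qquad
{\cal A}[g]\equiv-\frac g2+\frac3{2p^2}\int_m^EdE'\,E'\,g(E') .
\end{equation}

\subsection{Next-to-leading order}

We now take the planar limit and consider a single mode $N$. For a photon with polarization vector $\vec e$, the spectrum contains only an S wave and a D wave in the angle between $\vec e$ and $\vec p$. These are proportional to $F$ and $F-3F_L$. Each wave is the regular solution of a radial eigenvalue equation, and so is unique up to normalization. The Born term satisfies (\ref{A}), and hence to all orders
\begin{equation}\label{Z}
F-3F_L=Z(N)\,{\cal A}[F],\qquad Z=1+O(\ab).
\end{equation}
We can find $Z$ by expanding to second order around $\rho=0$.

Let the quark, antiquark and gluon have energy fractions $x_1,x_2,x_3$ and directions $\vec n_1,\vec n_2,\vec n_3$. The symmetric part of their production tensor is
\begin{equation}
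dH^{ab}=\frac{\ab}4\,dx_1dx_2\,\frac{x_1^2\pi_1^{ab}+x_2^2\pi_2^{ab}}{(1-x_1)(1-x_2)},\qquad
\pi_i^{ab}=\frac12(\delta^{ab}-n_i^an_i^b).
\end{equation}
The pairs $(13)$ and $(23)$ contribute equally. For the first, $1/w=\sin^2(\theta_{13}/2)$ at $\rho=0$. If the hadron moves along a unit vector $\vec e$, and $c_i=\vec e\cdot\vec n_i$, then (\ref{u}) gives
\begin{equation}
\frac{d^2P}{d\rho^2}\Big|_{\rho=0}=T_{ab}e^ae^b=2w(1+c_1c_3)P'+w^2(c_1+c_3)^2P'' .
\end{equation}
The trace of $T$ is $4\kappa P$. After averaging over the orientation of the event, the S wave is proportional to $P\,{\rm tr}H$ and the D wave to
\begin{equation}\label{Dw}
H^{ab}T_{ab}-\tfrac13\,{\rm tr}H\,{\rm tr}T=\tfrac23\kappa P\,{\rm tr}H+\big(H^{ab}T_{ab}-2\kappa P\,{\rm tr}H\big).
\end{equation}
The last bracket vanishes for two back-to-back partons, so virtual corrections do not contribute to $Z$.

Define $\Delta_i=\pi_i^{ab}T_{ab}-2\kappa P$. For $\vec e\perp\vec n_1$ we have $c_1=0$ and $\langle c_3^2\rangle=2u/w^2$. For $\vec e\perp\vec n_2$ we have $c_3=-x_1c_1/x_3$ and $\langle c_1^2\rangle=2ux_3^2/(wx_2)^2$. Using (\ref{leg}) and $x_1x_3=w(1-x_2)$, we find
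\begin{equation}
\Delta_1=-2(u\partial_u)^2P,\qquad
x_2^2\Delta_2=x_2^2\Delta_1-4(1-x_2)\,u\,(P'+2uP'').
\end{equation}

Next we integrate over $x_1$ at fixed $s=1/w$. The kinematics are
\[
1-x_2=\frac{sx_1(1-x_1)}{1-sx_1},\qquad dx_1dx_2=\frac{x_1(1-x_1)}{(1-sx_1)^2}\,dx_1ds,
\]
and the condition $k_t>\mu$ on the gluon becomes $1-x_1>\sqrt u\,\mu/Q$. Introduce the Legendre functions of the second kind, $q_0=\frac12\ln(w/u)$ and $q_1=(1+2u)q_0-1$. The two integrals we need are elementary:
\begin{align}
\int_{x_1}\frac{dx_1dx_2\,(x_1^2+x_2^2)}{(1-x_1)(1-x_2)}&=V(u)\,du,\qquad
\int_{x_1}\frac{dx_1dx_2}{1-x_1}=\Big(\frac1u-2q_0\Big)du,\nonumber\\
V(u)&=\frac1u\Big[2\ln\frac Q\mu+\ln\frac u{w^2}-\frac32\Big]-4q_1 .\label{V}
\end{align}
Summed over both pairs, the bracket in (\ref{Dw}) integrates to $\ab J/2$, where
\begin{equation}
J=\int_0^\infty du\,\Big\{-2V\,(u\partial_u)^2P-4(1-2uq_0)(P'+2uP'')\Big\}.
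\end{equation}

We integrate by parts. There are no boundary terms at infinity, because $P=O(u^{-1/2})$ for imaginary $N$. With $\Sigma=\pi/\cos(\pi N/2)$, the required integrals are
\[
\int_0^\infty\! du\,Pq_n=\frac1{2[n(n+1)-\kappa]},\qquad
\int_0^\infty\! du\,\frac Pw=\Sigma,\qquad
\int_0^\infty\! du\,\frac P{w^2}=-\kappa\Sigma .
\]
The square bracket in $V$, the term $-4q_1$ in $V$, and the last term of $J$ give in turn
\begin{align*}
-2+4\int du\,\frac P{w^2}&=-2-4\kappa\Sigma,\\
8\int du\,P\Big(4q_1-3q_0+\frac3{2w}+\frac1{2w^2}\Big)&=\frac{16}{2-\kappa}+\frac{12}\kappa+12\Sigma-4\kappa\Sigma,\\
-4-4\int du\,P\Big(-6q_0+\frac3w+\frac2{w^2}\Big)&=-4-\frac{12}\kappa-12\Sigma+8\kappa\Sigma .
\end{align*}
The result is independent of $\mu$, and $\Sigma$ cancels in the sum:
\begin{equation}\label{J}
J=\frac{10+6N^2}{9-N^2},\qquad
Z=1+\frac{3\ab J}{4\kappa}=1+\ab\Big(\frac6{N^2-1}+\frac{24}{9-N^2}\Big).
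\end{equation}

In (\ref{phi}), $N^2$ acts as $\partial_\rho^2$ on odd functions of $\rho$. The Green function of $n^2-\partial_\rho^2$ is $e^{-n|\rho-\rho'|}/(2n)$. Summing over modes, we arrive at
\begin{align}
F-3F_L&={\cal A}[\hat F]+O(\ab^2,E/Q),\label{nlo}\\
\hat F(\rho)&=F(\rho)+\ab\int_0^\infty d\rho'\,\big[g(|\rho-\rho'|)-g(\rho+\rho')\big]F(\rho'),\nonumber
\end{align}
where $g(t)=4e^{-3t}-3e^{-t}$. No expansion in $\Lambda/E$ or $m/E$ has been made.

\subsection{Discussion}

Eq.~(\ref{lo}) resolves the ambiguity found in Ref.~\cite{BBM}. For a massless observed particle it reads $\partial_x[x^2(F-2F_L)]=xF$. A term $x^{-N}$ with $N\ne2$ therefore has
\begin{equation}\label{R0}
\frac{F_L}F=\frac{N-1}{2(N-2)} .
\end{equation}
The ratio is $1$ for $N=3$ and $2/3$ for $N=5$.

The fermion-loop coefficients of Ref.~\cite{BBM} are $(F_L,F)\propto(\frac65,\frac65)/x^3$ and $(-\frac{16}{35},-\frac{24}{35})/x^5$. The scalar-loop coefficients are $(\frac25,\frac25)/x^3$ and $(-\frac6{35},-\frac9{35})/x^5$. All four pairs obey (\ref{R0}). The absence of a $1/x^3$ term in $F_T$, thought there to be accidental, follows from boost invariance.

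The soft limit of the massive gluon cross sections of Refs.~\cite{BBM,DW} is
\[
F\propto\frac{8\rho}{\cosh\rho},\qquad
F_L\propto\frac4{\sinh\rho}-\frac{4\rho}{\cosh\rho\,\sinh^2\rho}.
\]
This satisfies (\ref{lo}) identically, with $m$ the gluon mass. The two calculations disagree about $F_T$ because the observed particle is massless in one and massive in the other.

\section{Resummation of power corrections}

For $E\gg\Lambda$, the poles of the perturbative coefficients at $N=1,3,5,\ldots$ produce large logarithms. In this section we resum them in the planar limit. We use the variables
\begin{equation}
z=\frac{E+p}Q,\qquad \ell=\ln\frac1z,\qquad y=\ln\frac{zQ}\Lambda,\qquad Y=\ell+y=\ln\frac Q\Lambda,
\end{equation}
and write the power expansion as
\begin{equation}\label{tw}
\Phi\equiv zF=\sum_{k\ge0}\Big(\frac\Lambda{zQ}\Big)^{2k}G_k(\ell,y).
\end{equation}
The term $G_k$ has twist $2k+2$ and comes from $N=2k+1$. We consider large $\ell$ and $y$ of the same order.

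\subsection{The soft anomalous dimension}

The modes evolve independently, with $d\ln\tilde f/d\ln\mu=\ab\chi+\ab^2\chi_1+\ldots$. For $\gamma=(1+N)/2$, the one-loop eigenvalue is \cite{MM}
\begin{equation}
\chi=\int_0^\infty\frac{du}u\Big(P-\frac1w\Big)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
\end{equation}

Caron-Huot \cite{CH} showed that the two-loop kernel in the Lorentz-invariant scheme agrees with the conformal form of the next-to-leading BFKL kernel, up to terms proportional to $b$. We can fix these terms from their dependence on $n_f$.

A soft $q\bar q$ pair with directions $n_0,n_{0'}$ replaces $f_{12}$ by $f_{10}+f_{0'2}$. Its emission probability is symmetric under $0\leftrightarrow0'$, so we may use $f_{10}+f_{02}$ instead. After integration over $n_{0'}$ and addition of the virtual term, the kernel depends on three null directions. Lorentz invariance then makes it a multiple of the one-loop kernel. Hence $\chi_1$ is the Fadin--Lipatov eigenvalue \cite{FL} with its $\beta$-function term removed, up to a multiple of $\chi$:
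\begin{equation}\label{chi1}
4\chi_1=\psi''(\gamma)+\psi''(1-\gamma)-\frac{\pi^2\cos\pi\gamma}{(1-2\gamma)\sin^2\pi\gamma}
\Big[3+\frac{2+3\gamma(1-\gamma)}{(3-2\gamma)(1+2\gamma)}\Big]+\ldots
\end{equation}
The omitted terms have at most simple poles. They are a constant, multiples of $\chi$ and $1/\sin\pi\gamma$, and a multiple of $\int_0^1dt\,(t^{\gamma-1}+t^{-\gamma})[\zeta_2-{\rm Li}_2(t)]/(1+t)$.

We also need the leading pole of the coefficient $c(N)$ in (\ref{phi}). Real and virtual terms combine into the weight $P(u_{13})+P(u_{23})-1$. Subtracting $1/w$ from each $P$ and using (\ref{V}) at $\mu=Q$ gives
\begin{equation}
c(N)={\rm const}+\frac12\int_0^\infty du\,V(u)\Big(P-\frac1w\Big).
\end{equation}
Let $N=2k+1+\omega$. At $\omega=0$, $P$ is a polynomial with constant term $1$. For small $\omega$ its large-$u$ expansion therefore contains $u^{\omega/2}[1+O(\omega)]$. The only logarithm in the expansion of $V$ is $-(\ln u)/u$. Thus $c=-2/\omega^2+O(1/\omega)$ for every $k$.

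The physical anomalous dimension is $\Omega=\partial\ln\varphi/\partial\ln Q=\ab\chi+\ab^2(\chi_1-bc)+\ldots$. Near $N=2k+1$ it is
\begin{equation}\label{Om}
\Omega=\ab\Big[-\frac2\omega-2h_k+O(\omega)\Big]+\ab^2\Big[\frac4{\omega^3}+\frac{4a_k+2b}{\omega^2}+O\Big(\frac1\omega\Big)\Big]+O(\ab^3),
\end{equation}
where $h_k=\sum_{j=1}^k1/j$ and, from (\ref{chi1}),
\begin{equation}
a_k=\frac{(-1)^{k+1}\,[15k(k+1)-11]}{4(2k-1)(2k+1)(2k+3)},\qquad a_0=-\frac{11}{12},\quad a_1=\frac{19}{60}.
\end{equation}

\subsection{An evolution equation for each power}

At fixed $Q$, $\Phi$ is a superposition of the exponentials $e^{(1-N)\rho}$. A change of $Q$ at fixed $E$ is a change of $\ell$ at fixed $y$. Therefore
\begin{equation}
\partial_\ell\Phi=\Omega(1+\partial_\ell-\partial_y,\ab)\,\Phi .
\end{equation}
Since $\partial_\ell\Phi$ is of order $\ab$, we can eliminate $\partial_\ell$ from the right side by iteration. This gives
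\begin{equation}\label{K}
\partial_\ell\Phi=\sum_{n\ge1}\ab^nK_n(\partial_y)\,\Phi,
\end{equation}
with $K_1(\lambda)=\chi$ and $K_2(\lambda)=\chi_1-bc+\chi\,d\chi/dN$, evaluated at $N=1-\lambda$. Functions of $\partial_y$ are defined by the Laplace transform in $y$.

The essential point is that {\em $K_n$ has a pole of order at most $n$ at $\lambda=-2k$}. To show this, expand $\Phi=\sum_n\ab^n(\mu)\Phi_n$ at fixed $\mu$, and Laplace transform in $y$ at fixed $\ell$. A term $e^{-2ky}y^j$ corresponds to a pole of order $j+1$. By (B), the pole of $\Phi_n$ has order at most $n+1$.

The large-$k_t$ tail of $f$ requires a perturbative gluon and is absent from $\Phi_0$. The pole of $\Phi_0$ is then simple, with a residue proportional to $\int du\,fP$ at $N=2k+1$. The $K_n$ do not depend on $f$, so we may take this residue to be non-zero.

At order $n$, Eq.~(\ref{K}) expresses $K_n\Phi_0$ through $\partial_\ell\Phi_n$ and terms containing $K_j$ with $j<n$. Re-expanding $\ab(Q)$ adds at most one power of $y$, and hence one order of the pole, for each power of $\ab(\mu)$. By induction all these terms have poles of order at most $n+1$. So does $K_n\Phi_0$, which proves the statement.

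Now shift $\lambda\to\lambda-2k$, so that $\lambda$ is the derivative $\partial_y$ acting on $G_k$. From (\ref{Om}),
\begin{equation}
K_1=\frac2\lambda-2h_k+O(\lambda),\qquad K_2=\frac{4a_k-4h_k+2b}{\lambda^2}+O\Big(\frac1\lambda\Big).
\end{equation}
The triple pole has cancelled, as (B) requires.

In the region of interest $\partial_y\sim\partial_\ell\sim\sqrt{\ab}$, as the solution below confirms. By the bound on the poles, the $n$-loop term in (\ref{K}) is then $O(\ab^{n/2})$. Consequently {\em the displayed terms are complete through next-to-leading order in $\sqrt{\ab}$}.

Apply $\partial_y$ to the equation for $G_k$. The derivative of the coupling in $2\ab/\lambda$ cancels the term proportional to $b$. In the remaining two-loop term we may replace $2\ab/\lambda$ by $\partial_\ell$. The result is
\begin{equation}\label{pde}
\partial_\ell\partial_yG_k=2\ab(Q)\,\big[\,1-h_k\,\partial_y-(h_k-a_k)\,\partial_\ell\,\big]\,G_k,
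\end{equation}
up to $O(\ab^2)G_k$. For the $1/Q^2$ correction the bracket is $1-\partial_y-\frac{41}{60}\partial_\ell$.

There are two checks. For $k=0$ the bracket is $1-\frac{11}{12}\partial_\ell$, and (\ref{pde}) is the planar MLLA equation \cite{MLLA}, which was not used as input.

The second check is at three loops and higher twist. In ${\cal N}=4$ Yang--Mills theory $b=0$ and the last displayed term of (\ref{chi1}) is absent, so that $a_k=0$. Eq.~(\ref{pde}) then predicts the two leading poles at every order,
\[
\Omega=\frac\omega2\Big(1-\sqrt{1+8\ab/\omega^2}\Big)-2h_k\ab .
\]
With $\ab=4g^2$, the coefficient of $g^6$ is $-1024/\omega^5$, with no $1/\omega^4$ term. This agrees with the three-loop eigenvalue of Ref.~\cite{GLS}, whose expansion at $N=5$ is given in Eq.~(21) of that paper.

\subsection{Solution}

We solve (\ref{pde}) for large $Y$ by the method of characteristics. Put $\gamma_0^2=2\ab=2/(bY)$ and $\ln G_k=S+s_k$, with $S\sim\sqrt Y$ and $s_k\sim\ln Y$. The leading equation, $S_\ell S_y=\gamma_0^2$, does not depend on $k$. We parametrize
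\begin{equation}\label{der}
S_\ell=\gamma_0e^\tau,\qquad S_y=\gamma_0e^{-\tau}.
\end{equation}
Along a characteristic, $d\ell/dy=e^{-2\tau}$ and $S_\ell-S_y$ is constant. Hence $Y\propto\sinh^2\tau$ and $dy-d\ell=2Y\,d\tau$. The characteristics starting at the origin give the familiar hump-backed shape \cite{MLLA},
\begin{equation}\label{S}
S=\sqrt{\frac{8Y}b}\;\frac\tau{\sinh\tau},\qquad
\frac{y-\ell}Y=\frac{\sinh2\tau-2\tau}{2\sinh^2\tau}.
\end{equation}

These are the relevant characteristics for every $k$. The solution is fixed by data on two lines, $\ell=\ell_0$ and $y=y_0$. On the first, $G_k$ evolves at fixed $x$, and on the second at fixed $E$. Both evolutions are single-logarithmic, so the data grow no faster than a power of $Y$. A boundary point with $Y=Y'$ misses the growth accumulated up to $Y'$, and its contribution is suppressed by $\exp(-{\rm const}\sqrt{Y'})$. The solution is therefore dominated by $Y'=O(1)$. All characteristics that end at finite $\tau$ leave that region with $\tau=O(Y^{-1/2})$. The non-perturbative input thus reduces to one normalization constant for each $k$.

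At the next order, subtract the equation for $s_0$ from that for $s_k$. With $\delta_k=a_k-a_0$,
\[
(S_y\partial_\ell+S_\ell\partial_y)(s_k-s_0)=-2\ab\,\big[h_kS_y+(h_k-\delta_k)S_\ell\big].
\]
Along a characteristic this is
\[
d(s_k-s_0)=-2\ab\,\big[h_k\,d\ell+(h_k-\delta_k)\,dy\big]
=\frac{\delta_k-2h_k}b\,\frac{dY}Y+\frac{2\delta_k}b\,d\tau .
\]
We conclude that
\begin{equation}\label{ratio}
\frac{G_k}{G_0}=C_k\;Y^{(\delta_k-2h_k)/b}\;e^{2\delta_k\tau/b}\,\Big[1+O\Big(\frac{\ln Y}{\sqrt Y}\Big)\Big],
\end{equation}
with $C_k$ independent of $x$ and $Q$. The error includes the two-loop running of the coupling. For the $1/Q^2$ correction, $\delta_1=37/30$ and $\delta_1-2h_1=-23/30$.

\subsection{Longitudinal and transverse parts}

Let $r=e^{-2\rho}=m^2/(zQ)^2$. Apply ${\cal A}$ to $\sinh N\rho$ and replace the hyperbolic functions of $N\rho$ by exponentials, as below (\ref{phi}). Then (\ref{Z}) becomes, for the mode $e^{-N\rho}$,
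\begin{equation}\label{mode}
\frac{F_L}F=\frac13-\frac Z3\Big[\frac{N+1}{2(2-N)}+\frac{3r}{2-N}+O(r^2)\Big].
\end{equation}
The pole at $N=2$ would give an odd power of $1/Q$ at fixed $x$. By (B) it is cancelled by a zero of $\varphi$. Inserting (\ref{J}) and keeping the terms needed at order $1/Q^2$, we find
\begin{align*}
N=1+\omega:&\qquad \frac{F_L}F=-\frac\omega2-\frac{\ab}\omega-r\Big(1+\omega+\frac{3\ab}\omega\Big)+\ldots,\\
N=3+\omega:&\qquad \frac{F_L}F=1-\frac\omega2-\frac{8\ab}{3\omega}+\ldots
\end{align*}
Here $\omega$ acts on $G_k$ as $\partial_\ell-\partial_y$. Once $\partial_\ell$ is eliminated, the argument of Sect.~4.2 bounds the poles of higher orders in the same way. The omitted terms are therefore $O(\ab)$, and $-2\ab/\omega$ may be replaced by $\partial_\ell$:
\begin{equation}\label{FL}
zF_L=\tfrac12\partial_yG_0+\frac1{(zQ)^2}\Big[\Lambda^2\big(1+\tfrac12\partial_y+\tfrac56\partial_\ell\big)G_1-m^2\big(1-\partial_y-\tfrac12\partial_\ell\big)G_0\Big].
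\end{equation}

The leading-twist term provides an independent test of (\ref{J}). For $r=0$, eliminating $\partial_\ell$ from (\ref{mode}) gives, with $N=1-\lambda$,
\[
\frac{F_L}F=\frac\lambda{2(1+\lambda)}+\ab\Big[\frac J{2\lambda(1+\lambda)}-\frac\chi{2(1+\lambda)^2}\Big].
\]
Since $J=2-2\lambda+O(\lambda^2)$ and $\chi=2/\lambda+O(\lambda^2)$, both the pole and the constant in the bracket cancel. This predicts that $F_L=\partial F/\partial\ln Q^2$ at order $\alpha_s$ for moments $N\to1$, including the non-singular term. The known coefficient functions \cite{NW} and splitting functions give, in units of $C_F\alpha_s/(2\pi)$,
\[
F_L=\Big(\frac4{N-1}-4\Big)D_g+2D_q,\qquad
\frac{\partial F}{\partial\ln Q^2}=\Big(\frac4{N-1}-3\Big)D_g .
\]
They agree, because $D_g/D_q=C_A/C_F=2$ for the dominant solution in the planar limit.

\section{A parametrization of the $1/Q^2$ correction}

We return to the variable $x$ through $z=x[1-m^2/(xQ)^2+\ldots]$, and evaluate the derivatives in (\ref{FL}) with (\ref{der}). Let $F^{\rm LT}$ be the total leading-twist spectrum. The $1/Q^2$ corrections are
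\begin{align}
\delta F_L&=\frac{F^{\rm LT}}{(xQ)^2}\Big\{M^2\Big[1+\frac{\gamma_0}6(5e^\tau+3e^{-\tau})\Big]-m^2\Big[1-\frac{\gamma_0}2(e^\tau+3e^{-\tau})\Big]\Big\},\nonumber\\
\delta F_T&=\frac{F^{\rm LT}}{(xQ)^2}\Big\{-M^2\,\frac{\gamma_0}6(5e^\tau+3e^{-\tau})+m^2\Big[2+\frac{\gamma_0}2(e^\tau-5e^{-\tau})\Big]\Big\},\label{par}\\
M^2&\equiv\Lambda^2\,\frac{G_1}{G_0}\simeq C_1\Lambda^2\,\Big(\ln\frac Q\Lambda\Big)^{-23/(30b)}\exp\frac{37\tau}{15b}\,.\nonumber
\end{align}
The square brackets hold up to $O(\ab)$, and $M^2$ has the relative error given in (\ref{ratio}). The variable $\tau$ is defined by (\ref{S}), with $(y-\ell)/Y=1+2\ln x/\ln(Q/\Lambda)$. It vanishes at the maximum of the spectrum. Some remarks are in order.

(a) One constant $C_1$ for each hadron species describes both cross sections. It can have either sign. Like any higher-twist parameter, it depends on how the leading-twist series is summed.

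(b) At small $x$, the ansatz (\ref{uv}) is $x^{-3}Q^{-2}$ times the third moment of $D_g$. It corresponds to a $G_1$ that is independent of $x$ and decreases with $Q$. The resummed $G_1$ is hump-shaped and grows like $e^S$. Ultraviolet dominance thus gives the correct power of $x$, but misses a factor that grows faster than any power of $\ln Q$.

(c) At fixed $\tau$, $M^2$ tends to zero as $Q\to\infty$. The correction then becomes free of unknown parameters:
\begin{equation}
\delta F_L\to-\frac{m^2}{(xQ)^2}\,F^{\rm LT},\qquad
\delta F_T\to\frac{2m^2}{(xQ)^2}\,F^{\rm LT}.
\end{equation}
The approach is slow. For $n_f/N_c=5/3$, $M^2$ falls as $(\ln Q)^{-3/5}$. Since the pion is light, the dynamical term should be kept in practice.

(d) Eq.~(\ref{par}) applies for $\Lambda/Q\ll x\ll1$. For $xQ\sim\Lambda$, Eq.~(\ref{nlo}) should be used instead.

(e) The planar limit is taken before the limit of large $Q$. In deep-inelastic scattering, four-gluon operators grow faster at small $x$ than the two-gluon twist-four term \cite{Bartels}. Their time-like counterparts would be suppressed by $1/N_c^2$, but could dominate at extreme energies. We have not calculated them.

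\section{Conclusions}

We have determined the small-$x$ structure of power corrections to fragmentation from soft factorization and the light-cone expansion, with no model of hadronization. Lorentz invariance fixes $F_L$ in terms of the total spectrum, even where the power expansion fails. It also explains the conflict between the earlier renormalon estimates. In the planar limit, the coefficient of each power of $1/Q^2$ obeys an equation of MLLA type, whose constants follow from the poles of the two-loop BFKL eigenvalue. Its dependence on $x$ and $Q$ is fixed up to normalization.

Our results do not cover $x$ of order one, where renormalon models remain the available guide. The expansion parameter $\gamma_0$ is about $0.5$ at the $Z^0$ peak, so corrections to (\ref{par}) may be sizeable there. We have made no comparison with data. The most direct test is Eq.~(\ref{nlo}), which relates two measurable spectra of identified soft hadrons at a single energy.

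\end{document}
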